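# Weierstrass semigroups at all pairs of non-conjugate points of the Suzuki curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Montanucci and Zini determined the Weierstrass semigroup at every point of the Suzuki curve. We determine the two-point semigroup $H(P,Q)$, and hence $\dim\mathcal L(aP+bQ)$ for all $a,b\ge0$, for every non-rational point $P$ and every $Q\neq P$ other than at most six Frobenius conjugates of $P$. Exactly three semigroups occur when $Q$ is rational. When $Q$ is not rational, the number of semigroups tends to infinity with $q$.

## 1. Introduction

Let $N\ge2$ be a power of $2$ (usually written $q_0$), and put $q=2N^2$ and $\mu=q+2N+1$. The Suzuki curve $X$ is the smooth projective curve over $\mathbb K=\overline{\mathbb F}_q$ defined by
$$y^q+y=x^N(x^q+x).$$
It has genus $g=N(q-1)$ and one point $P_\infty$ at infinity. *Rational* means $\mathbb F_q$-rational. We write $\Phi$ for the $q$-Frobenius map, and $P_i=\Phi^iP$, $Q_i=\Phi^iQ$.

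The semigroup $H(P,Q)$ consists of the pairs $(a,b)$ for which $aP+bQ$ is the pole divisor of a function. For a gap $a$ at $P$, let $\sigma(a)$ be the least $b$ with $(a,b)\in H(P,Q)$. By Kim [K], $\sigma$ is a bijection from the gaps at $P$ to the gaps at $Q$, and $H(P,Q)$ consists of the coordinatewise maxima of two elements of
$$\operatorname{graph}(\sigma)\cup(H(P)\times\{0\})\cup(\{0\}\times H(Q)).$$
Riemann–Roch then gives, for $a,b\geq 0$,
$$\dim\mathcal L(aP+bQ)=a+b+1-g+\#\{\text{gaps }a'>a:\ \sigma(a')>b\}.\tag{1}$$

**Previous results.**

- At rational points, $H(P)=\langle q,q+N,q+2N,\mu\rangle$ (Hansen–Stichtenoth [HS]).
- Matthews [M] determined $H(P,Q)$ when both points are rational.
- Bartoli, Montanucci and Zini [BMZ] determined $H(P)$ at non-rational points.
- Later work treats Skabelund's cyclic cover of $X$: one-point semigroups in [BLM], and a two-point semigroup in [LTV].

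To my knowledge, $H(P,Q)$ has not been determined on $X$ for pairs containing a non-rational point.

**What is new.** Call $(P,Q)$ *admissible* if $P$ is not rational and one of the following holds:

- $Q=P_\infty$;
- $Q$ is not rational and $Q\ne P_i$ for $|i|\le3$.

We determine $\sigma$ for every admissible pair, including all pairs in special position. The group $\operatorname{Aut}X$ preserves the set of rational points and is transitive on it. Together with [M], our result therefore covers all pairs of distinct points except $Q\in\{P_{\pm1},P_{\pm2},P_{\pm3}\}$, which we do not treat. The semigroup of [BMZ] is the slice $b=0$, and we recover it along the way.

## 2. Results

We write $[\mathcal C]=1$ if the condition $\mathcal C$ holds, and $[\mathcal C]=0$ otherwise. Every positive integer is uniquely of the form
$$a=dq-cN-j,\qquad d\ge1,\quad 0\le c<2N,\quad 0\le j<N.$$
Its *height* is $h=j+\lceil c/2\rceil$. It is *special* if $j=N-1$ and $c$ is odd. In these terms, the result of [BMZ] says that at a non-rational point
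$$a\text{ is a gap}\iff d\le h,\ \text{ or }\ \big(d=h+1>N\text{ and $a$ is not special}\big).\tag{2}$$

Fix an admissible pair. For a gap $a$, put $\varepsilon=1$ if $a$ is not special and at least one of the following holds:

- $d>N$;
- $Q\neq P_\infty$ and $c\ge2d$;
- $Q\neq P_\infty$, $c=2d-1$ and $h<N$.

Otherwise put $\varepsilon=0$. Set $e(a)=h+1-d+\varepsilon$.

A *block* is a pair $(d,e)$ of positive integers with $n:=d+e\le2N$. Put $\nu=2N+1-n$. Let $\mathcal A_{d,e}$ be the set of gaps $a$ at $P$ with $\lceil a/q\rceil=d$ and $e(a)=e$. If $Q\ne P_\infty$, put $\mathcal B_{d,e}=\mathcal A_{e,d}$. If $Q=P_\infty$, put
$$\mathcal B_{d,e}=\begin{cases}\{e\mu-\gamma N-(n-1)-[\gamma\le2e]:\ 0\le\gamma\le2n-2\},& n\le N,\\ \{(e-1)\mu+\gamma N+\nu+[\gamma<2(N-e)]:\ 0\le\gamma\le2\nu-2\},& d\le N<n,\\ (e-1)\mu+\nu+\big(\{\gamma N+1:\ 0\le\gamma<2\nu\}\cup\{(2\nu-2)N\}\big),& d>N.\end{cases}$$

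There are four kinds of block.

| Kind | Condition | $M=\#\mathcal A_{d,e}$ |
|---|---|---|
| low | $n\le N$ | $2n-3$ if $Q\ne P_\infty$; $2n-1$ if $Q=P_\infty$ |
| middle | $Q\ne P_\infty$ and $n=N+1$ | $2N-1$ |
| outer | $d>N$, or $Q\ne P_\infty$ and $e>N$ | $2\nu+1$ |
| high | all others | $2\nu-1$ |

**Theorem 1.** *The sets $\mathcal A_{d,e}$ partition the gaps at $P$, and $\sigma(\mathcal A_{d,e})=\mathcal B_{d,e}$.*

To describe $\sigma$ within a block, put $z=x^{2N+1}+y^{2N}$ and $w=xz+y^2$. Embed $X$ in the quadric $y^2+xz+tw=0$ of $\mathbb P^4$ by $(t:x:y:z:w)=(1:x:y:z:w)$. Affine points are represented by vectors with $t=1$. The polar form of the quadric is
$$\langle A,B\rangle=t_Aw_B+w_At_B+x_Az_B+z_Ax_B.$$
Let $L_i$ and $L_i'$ be the tangent lines of $X$ at $P_i$ and $Q_i$. Let $o$ be the point of $L_0$ orthogonal to $Q_1$, and $o'$ the point of $L_0'$ orthogonal to $P_1$. Put
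$$\kappa(P,Q)=\frac{\langle P,Q\rangle\langle P_1,Q_1\rangle}{\langle P,Q_1\rangle\langle P_1,Q\rangle},\qquad \lambda=1+\kappa(P,Q)^N,$$
$$\delta(A,B)=\langle P_2,A\rangle\langle P_3,B\rangle+\langle P_2,B\rangle\langle P_3,A\rangle .$$
For $D\subseteq\{1,\dots,M-1\}$, let $\pi_D$ be the permutation of $\{0,\dots,M-1\}$ obtained by applying first the transpositions $(k-1\ \,k)$ with $k\in D$ odd, and then those with $k\in D$ even.

**Theorem 2.**

**(a)** *On low and high blocks, $\sigma:\mathcal A_{d,e}\to\mathcal B_{d,e}$ reverses order.*

**(b)** *On a middle block, list $\mathcal A_{d,e}$ as $a_0>\dots>a_{M-1}$ and $\mathcal B_{d,e}$ as $b_0<\dots<b_{M-1}$. Then $\sigma(a_i)=b_{\pi_D(i)}$, where $k\in\{1,\dots,M-1\}$ lies in $D$ exactly when*
$$\begin{cases}\lambda^{k+1}=1,&k\le2d-3,\\ \kappa(P_1,Q)^{d-1}(1+\lambda^{2d-1})=(1+\lambda)^{2d-1},&k=2d-2,\\ \kappa(P,Q_1)^{e-1}(1+\lambda^{2e-1})=(1+\lambda)^{2e-1},&k=2d-1,\\ \lambda^{2N-k}=1,&k\ge2d.\end{cases}$$

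**(c)** *On an outer block with $d>N$, list the two sets as $a_0<\dots<a_{M-1}$ and $b_0>\dots>b_{M-1}$. Then $\sigma(a_i)=b_{\pi_D(i)}$, with $D$ as follows.*

- *If $\nu=1$, then $1\in D$ iff $P\in\operatorname{span}(L_2,L_0')$, and $2\in D$ iff $Q\in\operatorname{span}(L_2,L_0)$.*
- *If $\nu\ge2$, then $D\subseteq\{1,2,2\nu-1\}$. Here $1\in D$ iff $o\in\operatorname{span}(L_2,L_0')$; $2\in D$ iff $\delta(o,Q)=0$; and $2\nu-1\in D$ iff $\delta(o',P)=0$.*

*The remaining outer blocks are obtained by exchanging $P$ and $Q$.*

**Corollary 3.**

1. *Exactly three semigroups $H(P,P_\infty)$ occur with $P$ non-rational. With $\rho=(x(P)^q+x(P))^{q-1}$, the three cases are $\rho=1$, $\ \rho^{N+1}+\rho^N+1=0$, and neither.*
2. *On a dense open subset of $X\times X$, $\sigma$ reverses order on every block. For every admissible pair of non-rational points and all $a,b\ge0$, $\dim\mathcal L(aP+bQ)$ exceeds its generic value by $0$ or $1$.*
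3. *For each non-rational $P$, at least $N-1$ different semigroups $H(P,Q)$ occur with $Q$ non-rational.*

For example, when $q=8$ the generic $\sigma$ fixes $7$ and $9$, and exchanges $1,2,3,4,5,6$ with $19,18,17,13,11,10$ respectively.

The idea of the proof is to restrict functions and differentials to a conic determined by $P$ and $Q$. Each block then becomes a space of binary forms carrying two explicit flags.

## 3. Geometry of the embedding

We use the following standard facts [HS]. The functions $x,y,z,w$ are regular away from $P_\infty$, and their pole orders $q,q+N,q+2N,\mu$ generate $H(P_\infty)$. Also $\operatorname{div}(dx)=(2N-2)\mu P_\infty$. We can therefore identify holomorphic differentials with sections of $\mathcal O_X(2N-2)$.

Let $R=\mathbb K[t,x,y,z,w]/(y^2+xz+tw)$. The order of a form at a point of $X$ means its order as a section.

**Lemma 4** (cf. [BR]). *$R_n=H^0(X,\mathcal O_X(n))$ for $n\le N$.*

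*Proof.* A monomial $x^ay^bz^cw^d$ with $b\le1$ and degree $i\le N$ has pole order $iq+(b+2c+2d)N+d$. This is less than $(i+1)q$ if $i<N$, and for fixed $i$ it determines $d,b,c$. Hence $R_n$ injects.

A sum of more than $n$ generators of $H(P_\infty)$ exceeds $n\mu$, unless $n=N$ and the sum is $(N+1)q=N(q+2N)$ or $(N+1)q+N=N\mu$. So every non-gap up to $n\mu$ is a sum of at most $n$ generators. This gives surjectivity. ∎

Put $\alpha=x^q+x$. The equation of $X$ gives $z^q+z=x^{2N}\alpha$ and $w^q+w=y^{2N}\alpha$. Thus for an affine point $A$,
$$A+\Phi A=\alpha(A)\dot A,\qquad \dot A=(0,1,x^N,x^{2N},y^{2N})(A),$$
and $\dot A$ is also the derivative of $A$ with respect to $x$. So the tangent lines lie on the quadric, and $L_i$ joins $P_i$ to $P_{i+1}$.

The minors of $(A,\dot A)$ in the columns $tx,tz,tw,xz,xw,zw$ are the $2N$-th powers of $1,x,y,y,z,w$. This is the Suzuki–Tits polarity (cf. [DE]). By Cauchy–Binet,
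$$\langle A,B\rangle\langle\Phi A,\Phi B\rangle+\langle A,\Phi B\rangle\langle\Phi A,B\rangle=\alpha(A)\alpha(B)\langle A,B\rangle^{2N}.\tag{3}$$

Call a linear form *polar* if it does not involve $y$. Put $T_i=\langle P_i,\cdot\rangle$, $\alpha_i=\alpha(P_i)$, $x_i=x(P_i)$ and so on. Note that $\rho=\alpha_1/\alpha_0$. As in [BLM], put
$$\xi=x+x_0t,\qquad\eta=y+y_0t+x_0^N\xi,\qquad\zeta=z+z_0t+x_0^{2N}\xi .$$
Then $T_0=T_1+\alpha_0\zeta$ and $tT_1=\eta^2+(\xi+\alpha_0t)\zeta$. Locally at $P$, with $t=1$,
$$\eta\equiv\xi^N(\alpha_0+\xi),\qquad \zeta\equiv\xi^{2N}(\alpha_0+\xi),\qquad T_1\equiv0\pmod{\xi^q}.\tag{4}$$
We have $T_1(P_2)=0$ and $\langle P_0,P_2\rangle=\alpha_0^{2N+1}\alpha_1\ne0$. Hence any four consecutive $P_i$ are distinct. Applying (4) at $P_0$ and at $P_1$, and comparing degrees, gives the divisor used in [BMZ]:
$$\operatorname{div}T_1=qP_0+2NP_1+P_2.\tag{5}$$
Linear forms vanishing on $L_0$ are spanned by $\eta,\zeta,T_1$, so they have order at least $N$ at $P_0$. Shifting indices, (5) gives two regularity rules.

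- **(R1)** For $d\le N$, the quotient $T_2/T_1^d$ has no pole other than $P$.
- **(R2)** A product of $N$ forms from $\operatorname{span}(T_1,T_2)$ and one linear form vanishing on $L_2$, divided by $T_2$, has no pole.

Call two tangent lines *opposite* if the pairing between them is nondegenerate. Opposite lines are disjoint. By (3), $L_0$ and $L_2$ are opposite. For an admissible pair, (5) and (3) give
$$\langle P_i,Q_j\rangle\ne0\quad\text{and}\quad L_i,\ L_j'\text{ are opposite}\qquad(|i-j|\le2).\tag{6}$$
For $Q=P_\infty$, whose tangent line is $t=x=y=0$, (6) is checked directly.

Let $L$ be a tangent line opposite to $L_0$. The forms $\langle B,\cdot\rangle$ with $B\in L$ vanish on $L$ and restrict to all linear forms on $L_0$. So *one of them has order $1$ at $P$*. The linear form vanishing on $L\cup L_0$ is not in $\operatorname{span}(T_0,T_1)$, so *it has order $N$ at $P$*.

### The cone at $P$

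Let $C=R/(T_1)$. The substitution
$$\xi+\alpha_0t=\alpha_0(l+s)^2,\qquad\eta=\alpha_0^{N+1}s(l+s),\qquad\zeta=\alpha_0^{2N+1}s^2$$
identifies $C$ with the even-weight part of $\mathbb K[s,l,u]$, with weights $1,1,2$. Here $u$ may be any polar form with $u(P_1)\ne0$.

The values of $(s^2,l^2)$ at $P_0,P_1,P_2$ are $(0,1),(0,0),(\rho,0)$. So a polar form $F$ vanishing at $P_1$ satisfies
$$F=F(P_0)\,l^2+\rho^{-1}F(P_2)\,s^2\quad\text{in }C.\tag{7}$$
In particular, $T_0$ and $T_2$ are nonzero multiples of $s^2$ and $l^2$.

Choose $u$ with $u(P_0)=0$ and $u(P_1)=1$. Then $l^2,u,sl,s^2$ have orders $0,1,N,2N$ at $P$. Orders below $q$ are well defined on $C$. Modulo $\xi^{2N}$ we have $u\equiv\xi/\alpha_0$ and $l^2\equiv1+\xi/\alpha_0$. Modulo $\xi^q$, (4) gives $s/(l+s)\equiv(\xi/\alpha_0)^N$. Hence $(u/l^2)^N\equiv s/l$ modulo $\xi^q$, that is,
$$\psi:=u^N+l^{2N-1}s\quad\text{satisfies}\quad v_P(\psi)\ge q.\tag{8}$$

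**Lemma 5.** *Let $F\in R_n$, where either $n<N$, or $n=N$ and $F(P_1)=0$. For $0\le c\le2N$, we have $v_P(F)\ge cN$ iff $s^c$ divides the image of $F$ in $\mathbb K[s,l,u]$.*

*Proof.* The monomials $s^cl^iu^j$ occurring in $F$ have $j<N$. Those with $c<2N$ have distinct orders $cN+j<q$, and $s^{2N}$ has order at least $q$. ∎

There is an analogue at $P_\infty$. Write $x=s^2$, $y=sl$, $z=l^2$ in $R/(t)$. The monomial $s^\gamma l^{2i-\gamma}w^{n-i}$ has order $\gamma N+i$. For $n\le N$ these orders are below $\mu=v_{P_\infty}(t)$, and they increase strictly with $(\gamma,i)$ in lexicographic order. So divisibility by $s^\gamma$ is again equivalent to a lower bound on the order. A form of order at least $\mu$ is divisible by $t$.

### The conic

If $Q\ne P_\infty$, put $S_j=\langle Q_j,\cdot\rangle$ and $q'=q$. If $Q=P_\infty$, put $S_0=x$, $S_1=t$, $S_2=1\in R_0$ and $q'=\mu$.

Since $S_1(P_1)\ne0$, the equations $T_1=S_1=0$ cut out a smooth conic $\Gamma$ on the quadric, with coordinates $(s:l)$. Restriction maps $R_n$ onto the space $\mathrm{Bin}_{2n}$ of binary forms of degree $2n$. Polar forms restrict to squares.

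The points $o,o'$ are distinct and lie on $\Gamma$. The form $s$ vanishes at $o$. Let $r$ be a binary linear form vanishing at $o'$; it plays the role of $s$ for the cone at $Q$. By (6) and (7), $T_2S_2$ vanishes at neither $o$ nor $o'$.

## 4. Functions and differentials

A *$(c,j)$-product* is a product of $j$ linear forms of order $1$ at $P$, $\lfloor c/2\rfloor$ of order $2N$, and one of order $N$ if $c$ is odd. It has degree $j+\lceil c/2\rceil$ and order $cN+j$.

For $a=dq-cN-j$, put $c^*=2N-1-c$ and $j^*=N-1-j$. Then $a-1=(d-1)q+c^*N+j^*$, and a $(c^*,j^*)$-product $G$ has degree $h^*=2N-1-h$. The following are holomorphic differentials of order $a-1$ at $P$.

- **(D0)** If $d\le h$: $\ T_1^{d-1}S_1^{h-d}G$.
- **(D1)** If $N<d\le h+1$ and $a$ is not special: $\ T_1^{d-1}S_1^{h+1-d}G/T_2$.
- **(D2)** If $Q\ne P_\infty$, $c\ge2d$ and $a$ is not special: $\ T_1^{d-1}S_1^{h+1-d}G/S_2$.

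In (D1), $G$ has a factor of order $1$ or $N$ because $a$ is not special. Choose that factor to vanish on $L_2$, and apply (R2).

In (D2), choose one factor to vanish on $L_2'$: the factor of order $N$ if $c$ is even, and a factor of order $1$ if $c$ is odd. Choose the remaining factors of order $1$ in $\operatorname{span}(S_1,S_2)$. The numerator then has at least
$$h+1-d+j^*-[c\text{ odd}]=N+\lfloor c/2\rfloor-d\ge N$$
further factors in this span, so (R2) at $Q$ applies.

The pairs $(c,j)$ of height $h$ are indexed by
$$0\le c\le2h\quad(h<N),\qquad\quad 2(h-N)+1\le c\le2N-1\quad(h\ge N).\tag{9}$$
The special pairs are those with the smallest $c$ in the second case.

By the symmetry $h+h^*=2N-1$, (D0) gives $q(2N-1)/2$ gaps. The case $d=h+1$ of (D1) gives $\sum_{h^*<N}2h^*=N^2-N$ more. The total is $g$, which proves (2).

Every gap has $e(a)\ge1$ and $d+e(a)\le2N$, so the sets $\mathcal A_{d,e}$ partition the gaps. The set $\mathcal A_{d,e}$ has a part with $\varepsilon=0$, of height $n-1$, and a part with $\varepsilon=1$, of height $n-2$. By (9), the sizes of the two parts are:

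- $1$ and $2\nu$ in outer blocks;
- $2d-1$ and $2e-2$ in low and middle blocks with $Q\ne P_\infty$;
- $2(N-e)+1$ and $2(N-d)$ in high blocks with $Q\neq P_\infty$.

If $Q=P_\infty$ and $d\le N$, the first part contains all pairs of height $n-1$ and the second is empty. This verifies the table of sizes.

For $a$ in a low block $(d,e)$, let $G$ be a $(c,j)$-product and consider
$$T_2S_2^{\varepsilon}G/(T_1^dS_1^e).\tag{10}$$
If $Q\ne P_\infty$ and $\varepsilon=0$, then $c\le2d-2$ and so $j\ge e$. In that case choose the factors of order $1$ in $\operatorname{span}(S_1,S_2)$. By (R1) and (5), the function (10) has poles only at $P$ and $Q$, of order exactly $a$ at $P$ and at most $eq'$ at $Q$.

### Block spaces

Let $V_{d,e}=\mathcal L(dqP+eq'Q)$. Let $\Omega_{d,e}$ be the space of holomorphic differentials with $v_P\ge(d-1)q$ and $v_Q\ge(e-1)q'$. Put
$$\Sigma_{d,e}=\{\text{gaps }a:\ \lceil a/q\rceil=d,\ \lceil\sigma(a)/q'\rceil=e\}.$$

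Any two filtrations of a finite-dimensional space have a common adapted basis. Apply this to the filtrations by order at $P$ and at $Q$. By (1), the basis functions with poles at both points have pole orders $(a,\sigma(a))$. The basis differentials have orders $(a-1,\sigma(a)-1)$. Consequently
$$W=V_{d,e}/(V_{d-1,e}+V_{d,e-1})\quad\text{and}\quad W'=\Omega_{d,e}/(\Omega_{d+1,e}+\Omega_{d,e+1})$$
both have dimension $\#\Sigma_{d,e}$. Each inherits complete flags $\mathcal F^\bullet$ from $P$ and $\mathcal G^\bullet$ from $Q$, indexed by codimension. Their relative position is the restriction of $\sigma$ to $\Sigma_{d,e}$.

The functions (10) and the differentials (D0)–(D2) show that
$$\lceil\sigma(a)/q'\rceil\le e(a)\ \text{ on low blocks},\qquad \lceil\sigma(a)/q'\rceil\ge e(a)\ \text{ on high and outer blocks}.\tag{11}$$

## 5. Proof of Theorem 1

We first show that $\#\Sigma_{d,e}\ge M$ for every block.

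### Low and high blocks

In a low block, send $f\in V_{d,e}$ to $fT_1^dS_1^e$. In a high block, send $\omega\in\Omega_{d,e}$ to $\omega T_2S_2/(T_1^{d-1}S_1^{e-1})$. By (R1) and Lemma 4, the result is a form of degree at most $N$. It vanishes at $P_1$, and also at $Q_1$ if $Q\ne P_\infty$.

For the same reasons, the two subspaces by which we divide go to multiples of $T_1$ and of $S_1$. Restriction to $\Gamma$ is therefore defined on $W$, respectively $W'$. All multiples of $T_2S_2$ occur, so the image contains
$$(T_2S_2)|_\Gamma\cdot\mathrm{Bin}_{M-1},\tag{12}$$
which has dimension $M$.

### Outer blocks

By symmetry assume $d>N$. Let $I\subset R$ be the ideal of $L_2$. Then
$$\Omega_{d,e}=T_1^{d-1}S_1^{e-1}T_2^{-1}I_\nu.$$
For $e=1$, the inclusion $\supseteq$ is (R2). Equality holds because the right side contains differentials (D0), (D1) of every possible order. For larger $e$, a form of degree less than $N$ and order at least $q'$ at $Q$ is divisible by $S_1$, by Lemma 5 or its analogue. The quotient stays in $I$ because $S_1(P_2)\ne0$.

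The line $L_2$ meets $T_1=0$ only at $P_2$, so it misses the plane of $\Gamma$. Hence $I_1\to\mathrm{Bin}_2$ is an isomorphism. It follows that restriction maps $W'$ onto $\mathrm{Bin}_{2\nu}$, which has dimension $M$.

### Middle blocks

Here $d+e=N+1$. For $j=0,1,2$ put
$$Z_j=S_j/\langle P_1,Q_j\rangle,\qquad p_j=Z_j(P)\ne0,\qquad\beta_j=p_j^{-N}.$$
For $j=0,1$, equations (3) and (7) give $p_j\ne p_{j+1}$ and
$$Z_j+Z_{j+1}=(p_j+p_{j+1})(l+\beta_js)^2\quad\text{in }C.\tag{13}$$
So we may take $r=l+\beta_0s$. Put $m=l+\beta_1s$, and use the coordinate $\theta=\beta_0s/r$ on $\Gamma$. Since $p_0/p_1=\kappa(P,Q)$, we have $\lambda\ne0,1$ and
$$l=r(1+\theta),\qquad m=r(1+\lambda\theta).$$
Define $E_i$ by
$$\frac1{(1+\theta)(1+\lambda\theta)}=\sum_{i\ge0} E_i\theta^i,\qquad\text{so that}\qquad E_i=\frac{1+\lambda^{i+1}}{1+\lambda}.$$

For $F\in C$ and $j=1,2$, let $F|_j\in\mathbb K[s,l]$ be the reduction of $F$ modulo $Z_j$. Thus $F|_1$ is the restriction to $\Gamma$. By (13),
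$$\Lambda:=(Z_2,Z_1^e)\cap C_N=\{F\in C_N:\ m^{2e}\text{ divides }F|_2\}.$$
For $F\in\Lambda$ write $F|_1=m^2\varphi$, with $\varphi=r^{2N-2}\sum_{i=0}^{2N-2}\varphi_i\theta^i$. The map $F\mapsto\varphi$ is onto $\mathrm{Bin}_{2N-2}$. Let $\Lambda_0$ be its kernel.

**Lemma 6.** *Let $0\ne F\in\Lambda$. Then $v_P(F)<q$, and the following hold.*

1. *If $v_P(F)\ge cN$ with $1\le c\le2d-1$, then $\varphi_i=\varphi_0E_i$ for $i<c$.*
2. *If $e\geq2$ and $v_P(F)\ge(2d-1)N+e-1$, then also $\varphi_{2d-1}=\varphi_0(E_{2d-1}+\tau)$, where $\tau=(1+\lambda)^{2d-1}\kappa(P,Q_1)^{e-1}$.*
3. *If $v_P(F)\ge cN$ with $c\ge2d$, then $\varphi_i=0$ for $i<c$.*

*Proof.* Take $u=Z_1+p_1l^2$ in (8). By (13),
$$\psi|_j\equiv p_j^Nl^{2N}+l^{2N-1}s\pmod{s^{2N}}\qquad(j=1,2).$$
Let $\chi$ be the coefficient of $u^N$ in $F$. If $v_P(F)\ge cN$ with $1\le c\le 2N$, then (8) and Lemma 5 show that $s^c$ divides $F+\chi\psi$. Modulo $\theta^{2N}$,
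$$\psi|_1/(m^2r^{2N-2})\equiv p_1^N\sum E_i\theta^i.$$
This proves part 1, with $\varphi_0=\chi p_1^N$.

Now suppose $F=\chi\psi+s^{2d-1}J$, and let $J_j$ be the value of $J|_j$ at $(s,l)=(0,1)$. Dehomogenize $F|_2$ by setting $m=1$, so that $l=1+\beta_1s$. Since $F\in\Lambda$, the result has degree at most $2N-2e=2d-2$ in $s$. On the other hand, $\psi|_2\equiv p_2^N+s/(1+\beta_1s)$ modulo $s^{2N}$. Comparing coefficients of $s^{2d-1}$ gives
$$J_2=\chi\beta_1^{2d-2}.$$

If $v_P(F)\ge2dN$, then $s$ divides $J$, so $\chi=0$. This proves part 3. If $v_P(F)\ge q$, it follows that $F$ is a constant multiple of $s^{2N}$. Since $m$ divides $F|_2$, this forces $F=0$.

Finally, $J$ has weight $2e-1$. The hypothesis of part 2 forces $J$ to be a constant multiple of $lu^{e-1}$ modulo $s$. Hence $J_1=(p_1/p_2)^{e-1}J_2$. The contribution of $J$ to $\varphi_{2d-1}$ is therefore
$$\beta_0^{1-2d}J_1=\varphi_0(\beta_1/\beta_0)^{2d-1}(p_1/p_2)^{e-1}=\varphi_0\tau.\qquad∎$$

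Send $f\in V_{d,e}$ to the germ at $P$ of $fT_1^dS_1^e/T_2$, taken modulo $\xi^q$. The kernel is $V_{d-1,e}$. Denote images by bars. By Lemma 6, $\Lambda$ embeds in the same space of germs. We claim that
$$\overline V_{d,e-1}\subseteq\Lambda_0\subseteq\Lambda\subseteq\overline V_{d,e}.\tag{14}$$

For the last inclusion, lift $F\in\Lambda$ to the ideal $(S_2,S_1^e)$ of $R$. Then $T_2F/(T_1^dS_1^e)\in V_{d,e}$ by (R1).

For the first inclusion, let $f\in V_{d,e-1}$ and $G=fT_1^dS_1^{e-1}\in R_N$. This form has order at least $2Nd$ at $P_1$ and vanishes at $P_2$. Lemma 5 at $P_1$ gives $G\in(T_2,T_1^d)$. In the same way $G\in(S_2,S_1^{e-1})$, which is trivial if $e=1$. So in $C$ we have $G=T_2G'$, where $m^{2e-2}$ divides $G'|_2$. The image $S_1G'$ of $f$ therefore lies in $\Lambda_0$.

By (14), $\dim W\ge\dim\Lambda/\Lambda_0=2N-1=M$.

### Identifying the blocks

The numbers $M$ sum to $g$, and the sets $\Sigma_{d,e}$ are disjoint sets of gaps. So $\#\Sigma_{d,e}=M$ for every block, and these sets exhaust the gaps. Consequently:

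- the low and high block spaces are identified with (12);
- the outer block spaces are identified with $\mathrm{Bin}_{2\nu}$;
- the first and last inclusions of (14) are equalities.

Fix $d$. By (11) and equality of sizes, upward induction on $e$ gives $\Sigma_{d,e}=\mathcal A_{d,e}$ for low blocks. Downward induction gives the same for high and outer blocks. At most one middle block remains, so equality holds there too. If $Q\ne P_\infty$, exchanging the points gives $\sigma(\mathcal A_{d,e})=\mathcal A_{e,d}$.

It remains to identify $\sigma(\mathcal A_{d,e})$ when $Q=P_\infty$. Fix $e$. Let $\eta_2,\zeta_2\in I$ be the forms $\eta,\zeta$ attached to $P_2$. At $P_\infty$, the forms $T_1$ and $T_2$ have order $0$, while $T_1+T_2,\zeta_2,\eta_2,x$ have orders $1,1,N+1,2N+1$.

For low blocks, consider the functions
$$T_2G/(T_1^dt^e)\quad\text{and}\quad(T_1+T_2)^dG'/(T_1^dt^e),$$
where $G,G'$ are monomials in $x,y,z$ of degrees $n-1$ and $e$. They lie in $V_{d,e}$ and realize every element of $\mathcal B_{d,e}$ as a pole order at $Q$.

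Write these elements as $e\mu-(\gamma N+i)$. All have $i>e$, whereas the non-gaps in $((e-1)\mu,e\mu]$ have $i\le e$. So they are gaps. Different $d$ give different pairs $(\gamma,i)$, so the sets $\mathcal B_{d,e}$ are disjoint and have size $M$. Upward induction on $d$ gives $\sigma(\mathcal A_{d,e})=\mathcal B_{d,e}$.

For the other blocks, use the differentials $T_1^{d-1}t^{e-1}F/T_2$. Below, $G_i$ runs over the monomials of degree $i\ge1$ in $x,\eta_2,\zeta_2$ other than $x^i$.

- If $d\le N$, take $F=T_2G$ with $G$ a monomial of degree $\nu-1$ in $x,y,z$. When $e<N$, also take $F=(T_1+T_2)^{N+1-d}G_{N-e}$.
- If $d>N$, take $F=G_\nu$ and $F=T_2x^{\nu-1}$.

By (R2) these lie in $\Omega_{d,e}$. They realize the order $b-1$ at $Q$ for every $b\in\mathcal B_{d,e}$. Writing $b-1=(e-1)\mu+\gamma N+i$ again shows that these sets are disjoint and have size $M$. Downward induction on $d$ completes the proof. ∎

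## 6. Proof of Theorem 2

Given two complete flags in an $M$-dimensional space, choose a basis $f_0,\dots,f_{M-1}$ and a permutation $\pi$ such that
$$\mathcal F^k=\operatorname{span}(f_i:i\ge k),\qquad\mathcal G^{M-k}=\operatorname{span}(f_i:\pi(i)<k).$$
With the listings in Theorem 2, we have $\sigma(a_i)=b_{\pi(i)}$, using $W$ in (b) and $W'$ in (c).

**Lemma 7.** *Suppose that for $1\le k<M$, the space $\mathcal F^k\cap\mathcal G^{M-k}$ has dimension $1$ if $k\in D$ and $0$ otherwise. Suppose also that whenever $k,k+1\in D$,*
$$\mathcal F^{k+1}\cap\mathcal G^{M-k}=0\ \text{ if $k$ is odd},\qquad\dim(\mathcal F^k\cap\mathcal G^{M-k-1})=1\ \text{ if $k$ is even}.$$
*Then $\pi=\pi_D$.*

*Proof.* Draw the arrows $i\to\pi(i)$. The cut between $k-1$ and $k$ is crossed once in each direction if $k\in D$, and is not crossed otherwise.

Let $k,k+1\in D$. In each direction, either one arrow passes over $k$, or one arrow ends at $k$ and another starts there. The second alternative cannot hold in both directions. The hypothesis says that no leftward arrow passes over $k$ when $k$ is odd, and no rightward arrow does when $k$ is even. This determines all the arrows, and $\pi_D$ satisfies the same conditions. ∎

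**Proof of (a).** By Lemma 5, the forms divisible by $s^k$ in $C$ make up a step of the filtration at $P$. Its image in (12) is $(T_2S_2)|_\Gamma\cdot s^k\mathrm{Bin}_{M-1-k}$. So $\mathcal F^k$ is given by divisibility by $s^k$. Likewise $\mathcal G^k$ is given by divisibility by $r^k$. Since $s$ and $r$ are coprime, $\pi$ is the identity, and $\sigma$ reverses order.

**Proof of (b).** Identify $W$ with $\mathrm{Bin}_{2N-2}$ by (14). By (9), the digits $c$ of $a_0,a_1,\dots$ are
$$1,2,\dots,2d-1,\quad\text{followed by}\quad 2d-1,2d,\dots,2N-2.$$
The second list is empty if $e=1$. If $e\ge2$, the two elements with $c=2d-1$ have $j=e-2$ and $j=e-1$.

Put $\tilde E_i=E_i+[i=2d-1]\tau$. Lemma 6 gives the following as inclusions of $\mathcal F^k$ in the right-hand sides, and equality follows by dimension:
$$\mathcal F^k=\begin{cases}\{\varphi:\ \varphi_i=\varphi_0\tilde E_i\text{ for }i\le k\},&k\le2d-1,\\ \{\varphi:\ \varphi_i=0\text{ for }i<k\},&k\ge2d,\end{cases}\qquad(1\le k<M).$$

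The class of $T_2S_2G/(T_1^dS_1^e)$ corresponds to $G|_\Gamma$, up to a fixed nonzero scalar. So the identification of $W$ is symmetric in $P$ and $Q$. The coordinate $\theta$ takes the values $0,\infty,1$ at $o$, $o'$ and the zero of $T_2$. It takes the value $1/\lambda$ at the zero of $S_2$. Its counterpart for $Q$ is therefore $1/(\lambda\theta)$. Hence $\mathcal G^\bullet$ has the same description, with $(P,d)$ and $(Q,e)$ exchanged, in the coordinates
$$\varphi_i'=\lambda^i\varphi_{2N-2-i}.$$

We now compute $\mathcal F^k\cap\mathcal G^{M-k}$. Since $\lambda\ne1$, two consecutive $E_i$ are never both zero.

For $k\le2d-3$, the space $\mathcal G^{M-k}$ is given by $\varphi_i=0$ for $i\ge k$. The intersection has dimension $1$ if $E_k=0$, that is if $\lambda^{k+1}=1$. Otherwise it is zero.

For $k=2d-1<M$, we have $M-k=2e-2$. An element of the intersection is determined by $(\varphi_0,\varphi_0')$, subject to
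$$\varphi_0\,(E_{2d-2},\ E_{2d-1}+\tau)=\varphi_0'\,\lambda^{2-2e}\,(E_{2e-2},\ \lambda E_{2e-3}).\tag{15}$$
The vector on the right is nonzero, so the intersection has dimension at most $1$. Expanding and using $d+e=N+1$ gives
$$\lambda E_{2d-2}E_{2e-3}+E_{2d-1}E_{2e-2}=\frac{(1+\lambda)(1+\lambda^{2N})}{(1+\lambda)^2}=(1+\lambda)^{2N-1}.$$
So (15) has a nonzero solution iff $\tau E_{2e-2}=(1+\lambda)^{2N-1}$. This is the stated condition.

The cases $k\ge2d$ and $k=2d-2$ follow by symmetry. It remains to check the possible consecutive elements of $D$.

- For $(2d-3,2d-2)$: an element of $\mathcal F^{2d-2}\cap\mathcal G^{2e}$ has $\varphi_0E_{2d-3}=\varphi_0E_{2d-2}=0$, so it is zero.
- For $(2d-1,2d)$: by symmetry, $\mathcal F^{2d}\cap\mathcal G^{2e-2}=0$.
- For $(2d-2,2d-1)$: the space $\mathcal F^{2d-2}\cap\mathcal G^{2e-2}$ is defined by the first coordinate of (15) alone. Since $2d-2\in D$ forces $E_{2d-2}\ne0$, it has dimension $1$.

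Lemma 7 now gives (b).

**Proof of (c).** Identify $I_1$ with $\mathrm{Bin}_2$. Let $U,U'\subset I_1$ be the two-dimensional spaces of forms vanishing at $P$ and at $Q$ respectively. Let $Y,Y'\in I_1$ define $\operatorname{span}(L_2,L_0)$ and $\operatorname{span}(L_2,L_0')$. The filtrations of $I_1$ at the two points are $I_1\supset U\supset\mathbb KY$ and $I_1\supset U'\supset\mathbb KY'$. We claim that
$$\mathcal F^k=s^k\mathrm{Bin}_{2\nu-k}\quad(k\le2\nu-2),\qquad\mathcal F^{2\nu-1}=s^{2\nu-2}U,\qquad\mathcal F^{2\nu}=\mathbb Ks^{2\nu-2}Y.$$

The first formula follows from Lemma 5, since $s^k\mathrm{Bin}_{2\nu-k}=s^k\mathrm{Bin}_{2\nu-2-k}\cdot I_1$.

For the other two, let $F\in I_\nu$ be divisible by $s^{2\nu-2}$ in $C$. Then $F\equiv T_0^{\nu-1}F_1$ modulo $T_1$, with $F_1$ linear. Since $L_0$ and $L_2$ are opposite, $T_0$ is nonzero at the point $L_2\cap\{T_1=0\}$. So $F_1$ vanishes there, and after adding a multiple of $T_1$ we have $F_1\in I_1$. The order of $F$ is $(2\nu-2)N+v_P(F_1)$, which proves the claim.

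The lines $L_0'$ and $L_2$ are also opposite. So the same argument describes $\mathcal G^\bullet$, with $r,U',Y'$ in place of $s,U,Y$.

The form $Y$ vanishes on $L_0\cup L_1$, so it restricts to a multiple of $sl$. Hence $Y(o')\ne0$, whereas $Y'(o')=0$.

If $\nu=1$, the intersections for $k=1$ and $k=2$ are nonzero iff $Y'(P)=0$ and $Y(Q)=0$ respectively. Also $\mathcal F^2\cap\mathcal G^2=0$, so Lemma 7 applies.

If $\nu\ge2$, each $\mathcal F^k\cap\mathcal G^{M-k}$ has dimension at most $1$. It is nonzero exactly in these cases:

- $k=1$ and $Y'(o)=0$;
- $k=2$ and $s^2\in U'$;
- $k=2\nu-1$ and $r^2\in U$.

The forms of $I_1$ restricting to squares are those in $\operatorname{span}(T_2,T_3)$. So $s^2$ and $r^2$ correspond, up to scalars, to $\delta(o,\cdot)$ and $\delta(o',\cdot)$. This gives the stated set $D$.

For the consecutive pair $(1,2)$, we have $\mathcal F^2\cap\mathcal G^{2\nu}=0$ because $r$ divides $Y'|_\Gamma$. The pair $(2,3)$ can occur only when $\nu=2$, and then $\mathcal F^2\cap\mathcal G^2=\mathbb Ks^2r^2$. Lemma 7 completes the proof. ∎

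## 7. Proof of Corollary 3

**Part 1.** For $Q=P_\infty$ we may take $o=\dot P$ and $o'=(0,0,0,1,x_1)$. The hyperplane $\operatorname{span}(L_2,L_0')$ is $\eta_2=0$. Put $\Delta=x_0+x_2=\alpha_0(1+\rho)$. Using $P_i+P_{i+1}=\alpha_i\dot P_i$, we obtain
$$\eta_2(o)=\Delta^N,\qquad\delta(o,Q)=\alpha_2\Delta^{2N},\qquad\delta(o',P)=\alpha_1^{2N+1}\alpha_2\Delta,$$
$$\eta_2(P)=\alpha_0^{N+1}(1+\rho^N+\rho^{N+1}),\qquad\det(P_0,P_1,P_2,P_3,Q)=\alpha_0\alpha_1\alpha_2(\alpha_0\alpha_1\Delta)^N.$$
The sets $D$ in Theorem 2(c) are therefore as follows.

| Case | $\nu=1$ | $\nu\ge2$ |
|---|---|---|
| $\rho=1$ | $\{2\}$ | $\{1,2,2\nu-1\}$ |
| $\rho^{N+1}+\rho^N+1=0$ | $\{1\}$ | $\emptyset$ |
| otherwise | $\emptyset$ | $\emptyset$ |

Every nonzero value of $\rho$ occurs, and the block $(2N-1,1)$ distinguishes the three cases.

**Part 3.** As a function of $Q$, we have $\kappa(P,Q)=T_0^{q+1}/(T_1T_{-1}^q)$. By (5), this function vanishes at $P_{-1},P_0,P_1$, has a pole at $P_2$, and has a pole of order at least $q^2$ at $P_{-2}$. It equals $1$ at rational points. The minor computation preceding (3) also gives
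$$d\kappa/\kappa=(T_0\,dT_1+T_1\,dT_0)/(T_0T_1)=\alpha_0T_0^{2N-1}\,dx/T_1.$$
So $\kappa$ is unramified over every value other than $0,1,\infty$. Each such value is taken at $q^2>7$ or more distinct non-rational points. Hence every $\lambda\ne0,1$ occurs for an admissible pair with the given $P$.

Choose $\lambda$ of multiplicative order $3,5,\dots,2N-1$ in turn. In the middle block $(N,1)$, the resulting $N-1$ sets $D\cap[1,2N-3]$ are distinct. So the semigroups are distinct.

**Part 2.** Theorem 2 involves finitely many closed conditions. No condition in (b) holds identically, because $\lambda$ takes every value other than $0$ and $1$. For the two central conditions, choose $\lambda$ of order $2d-1$ or $2e-1$. The conditions in (c) all fail at a point $(P,P_\infty)$ of the third type in Part 1, and hence on a neighbourhood of it. Their mirror images also fail on a nonempty open set. Since $X\times X$ is irreducible, all the sets $D$ are generically empty.

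Finally, the count in (1) depends on the matching within at most one block, the one containing $(a,b)$. Every cut is crossed at most once in each direction by $\pi_D$. Hence, for $0\le j,k\le M$,
$$\#\{i\ge k:\ \pi_D(i)<j\}-\max(0,j-k)\in\{0,1\}.$$
This difference is the excess of $\dim\mathcal L(aP+bQ)$ over its generic value. ∎
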